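# Precoded Successive Integer-Forcing Universally Achieves the MIMO Capacity to Within an Arbitrarily Small Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordentlich and Erez showed that a fixed linear precoder and an integer-forcing receiver attain the white-input mutual information of every Gaussian multiple-input multiple-output channel, up to a gap determined by the number of transmit antennas. We show that this gap can be made arbitrarily small when the integer combinations are decoded successively. For every number of transmit antennas and every $\epsilon>0$, there is one finite, nearly unitary precoding matrix that loses at most $\epsilon$ bits, simultaneously for all channel matrices, all numbers of receive antennas and all signal-to-noise ratios. The streams are encoded independently from one lattice, and a fraction of at most $\epsilon$ of them carry a reduced rate. The only decoder needed is the decoder of that lattice for the scalar Gaussian channel. The proof uses compactness and does not bound the size of the precoder.

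## I. Introduction

Consider the Gaussian multiple-input multiple-output (MIMO) channel
$$\mathbf y=\mathbf H\mathbf x+\mathbf z,\qquad \mathbf H\in\mathbb C^{N\times M},$$
with unit-variance white complex Gaussian noise and power constraint $\mathbb E\|\mathbf x\|^2\le M\cdot\mathsf{SNR}$. The matrix $\mathbf H$ is fixed and is known only to the receiver. Its white-input mutual information is
$$C_{\rm WI}=\log\det(\mathbf I+\mathsf{SNR}\,\mathbf H^\dagger\mathbf H).$$
This is also the capacity of the compound channel formed by all matrices that share this value. Logarithms are to base 2, and $\|\cdot\|$ applied to a matrix is the operator norm.

Random codes attain $C_{\rm WI}$, but their decoders must be matched to $\mathbf H$. One would prefer a *decoupled* scheme, in which signal processing turns the MIMO channel into scalar channels and all decoding is done by a decoder for the additive white Gaussian noise (AWGN) channel.

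Ordentlich and Erez [1] gave such a scheme. They precode lattice codewords by the generating matrix of a perfect space-time code and apply the integer-forcing (IF) receiver of [2]. One precoder serves every channel at every SNR, and the loss is at most
$$\log(1/\delta_{\min})+3M\log(2M^2)$$
bits, where $\delta_{\min}$ is the minimum determinant of the space-time code. Their refined estimate for $M=2$ is $15.24$ bits. They left open the design of a decoupled scheme that approaches capacity.

### A. Our Contribution

We prove that the gap can be reduced to any $\epsilon>0$ while keeping the universality of [1]. The precoder acts on $T$ channel uses, and both it and $T$ depend only on $M$ and $\epsilon$ (Theorem 3). The architecture differs from that of [1] in three respects:

1. The integer combinations are decoded successively, as in [3].
2. The singular values of the precoder lie in $[1-\epsilon,1]$, rather than all being equal to one.
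3. A fraction of at most $\epsilon$ of the streams have their rates reduced by fixed offsets.

The difficulty is uniformity in the SNR. The condition number of $\mathbf I+\mathsf{SNR}\,\mathbf H^\dagger\mathbf H$ is unbounded, so the channels cannot be approximated by a finite list. Nor can any signal dimension be left unused, since that loses a fixed fraction of the capacity.

The result rests on a statement about lattices (Theorem 2). There is a lattice in $\mathbb C^{M\times T}$ whose image under *every* $M\times M$ matrix of unit determinant has a basis with smallest Gram–Schmidt norm almost equal to the geometric mean of these norms.

We start from an algebraic lattice that is good for well-conditioned channels, and couple many copies of it by small triangular perturbations. The receiver can ignore any perturbation by its choice of decoding order. Two families of perturbations are used. The first lowers the condition number of the channel step by step. The second is magnified by the units of a division algebra into a large, prescribed coupling. Each family has small total size, and a compactness argument shows that finitely many of their members cover all channels.

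### B. Related Work

Successive IF is analyzed in [3], and its version with several shaping lattices in [4]. It attains the mutual information exactly when the transmitter can match the stream rates to the channel. Without channel knowledge, the bounds of [1] were sharpened for diagonal channels in [5], [6]. For two parallel channels, [6] obtains a gap of $\log(5/4)$ bits. Randomly precoded IF is studied in [7], with guarantees in terms of outage probability.

Lattice codes attain the compound capacity when the decoder works in a high-dimensional lattice that depends on $\mathbf H$ [8], [9]. Campello, Ling and Belfiore [9] also give a decoupled scheme, which improves on [1] but retains a constant gap. We borrow from that work the use of units to absorb ill-conditioned channels.

Khina, Livni, Hitron and Erez [10], [11] jointly triangularize any finite list of channels, leaving a small fraction of the dimensions unused. Applied to a fine net, their theorem gives a small gap for one fixed value of $C_{\rm WI}$, with a precoder whose size grows without bound with $C_{\rm WI}$. We use it as the first step of our construction. Staggering blocks in time goes back to D-BLAST [12], and a receiver-chosen decoding direction also appears in the chained polar codes of [13].

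### C. Paper Outline

Section II describes the scheme and reduces its performance to one lattice parameter. Section III constructs the initial lattice, and Section IV develops the couplings. The main result is proved in Section V and applied to rateless coding in Section VI. Section VII concludes. Three proofs are deferred to the appendices.

## II. Performance of the Successive Integer-Forcing Scheme

This section collects known tools [1], [3], [4], [8] in the form we need.

### A. Nested Lattice Codes

We use the following existence result [14], [15]. Given finitely many numbers $P_j>v>0$, there are lattices $\Lambda_{c,j}\subset\Lambda_f\subset\mathbb R^n$ such that, as $n\to\infty$:

1. The second moment of $\Lambda_{c,j}$ is at most $P_j$, and $\frac1n\log|\Lambda_f/\Lambda_{c,j}|\to\frac12\log(P_j/v)$.
2. The uniform density on the Voronoi region of $\Lambda_{c,j}$ is at most $2^{o(n)}$ times the density of an i.i.d. Gaussian vector of variance $P_j+o(1)$.
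3. Nearest-point decoding of $\Lambda_f$ has exponentially small error probability in AWGN of any fixed variance below $v$.

Equal values of $P_j$ share one coarse lattice.

### B. Description of the Scheme

A *weight matrix* is a diagonal matrix $\mathbf S$ with positive integer entries $s_j$. We write $\bar s(\mathbf S)$ for the average of the numbers $\log s_j$.

Let $d=MT$. The scheme is specified by an invertible precoder $\mathbf P\in\mathbb C^{d\times d}$ with $\|\mathbf P\|\le1$, a $d\times d$ weight matrix $\mathbf S$, and a number $\mu>1$ that sets the rate. Take $v=\mathsf{SNR}/(2\mu)$ and $P_j=\mathsf{SNR}/(2s_j^2)$.

The transmitter forms a matrix $\bar{\mathbf X}\in\mathbb C^{d\times n}$. The real and imaginary parts of row $j$ each have the form $[\mathbf t-\mathbf d]\bmod\Lambda_{c,j}$. Here $\mathbf t\in\Lambda_f/\Lambda_{c,j}$ is a message, and $\mathbf d$ is an independent uniform dither known to the receiver. If $s_j^2\ge\mu$, the row and its dithers are set to zero. The matrix $\mathbf X=\mathbf P\mathbf S\bar{\mathbf X}$ is sent over $nT$ channel uses. It satisfies
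$$\tfrac1n\mathbb E\,\mathbf X\mathbf X^\dagger\preceq\mathsf{SNR}\cdot\mathbf I. \tag{1}$$

From now on, a matrix with $M$ columns acts on $\mathbb C^{MT}$ through its Kronecker product with $\mathbf I_T$. Thus the receiver observes $\mathbf Y=\mathbf H\mathbf X+\mathbf Z$. Let $\mathbf K=\mathbf I+\mathsf{SNR}\,\mathbf H^\dagger\mathbf H$, and let $\mathbf D$ be the matrix of dithers. The receiver computes
$$\mathsf{SNR}\,\mathbf K^{-1/2}\mathbf H^\dagger\mathbf Y+\mathbf K^{1/2}\mathbf P\mathbf S\mathbf D=\mathbf K^{1/2}\mathbf P\mathbf S(\bar{\mathbf X}+\mathbf D)+\mathbf E, \tag{2}$$
where $\mathbf E=\mathbf K^{-1/2}(\mathsf{SNR}\,\mathbf H^\dagger\mathbf Z-\mathbf X)$.

It then chooses $\mathbf A\in GL_d(\mathbb Z[i])$ and a QR decomposition $\mathbf K^{1/2}\mathbf P\mathbf S\mathbf A^{-1}=\mathbf Q\mathbf R$. Multiplying (2) by $\mathbf Q^\dagger$ gives
$$\mathbf R\,\mathbf A(\bar{\mathbf X}+\mathbf D)+\mathbf Q^\dagger\mathbf E .$$
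Every row of $\mathbf A(\bar{\mathbf X}+\mathbf D)$ lies in $\Lambda_f+i\Lambda_f$. These rows are decoded from last to first. At row $j$, the receiver subtracts the rows already decoded, divides by $R_{jj}$, and applies the decoder of $\Lambda_f$ to the real and imaginary parts. Finally, it inverts $\mathbf A$ and reduces row $j$ modulo $\Lambda_{c,j}$ to obtain the messages.

### C. Achievable Rates

Apart from the coding lattices above, "lattice" will mean a set $\mathbf B\mathbb Z[i]^d$ with $\mathbf B$ invertible. The $j$th Gram–Schmidt norm of a basis is the distance from its $j$th vector to the complex span of the preceding vectors.

**Definition 1.** For a lattice $\Lambda$, let $r(\Lambda)$ be the supremum, over all bases of $\Lambda$, of the smallest Gram–Schmidt norm.

Let $\mathbb G=\{\mathbf G\in\mathbb C^{M\times M}:|\det\mathbf G|=1\}$. Write $\mathbf K^{1/2}=2^{C_{\rm WI}/(2M)}\mathbf G$ with $\mathbf G\in\mathbb G$, and define
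$$\mathsf{SNR}_{\rm eff}=2^{C_{\rm WI}/M}\;r\big(\mathbf G\mathbf P\mathbf S\,\mathbb Z[i]^d\big)^2. \tag{3}$$

**Lemma 1.** *As $n\to\infty$, the rate of the scheme tends to a limit of at least $M\log\mu-2M\bar s(\mathbf S)$ bits per channel use. For every $\mu'>\mu$, its error probability tends to zero uniformly over all channels with $\mathsf{SNR}_{\rm eff}>\mu'$.*

*Proof.* The limiting rate is $\frac1T\sum_j\max\{0,\log(\mu/s_j^2)\}$, which gives the first claim.

By (3), the receiver can choose $\mathbf A$ so that $|R_{jj}|^2>\mu'$ for all $j$. An error requires that, for some $j$, the real or imaginary part of row $j$ of $\mathbf Q^\dagger\mathbf E$, divided by $R_{jj}$, leave the Voronoi region of $\Lambda_f$.

By property 2, at the price of a factor $2^{o(n)}$ we may take the nonzero rows of $\bar{\mathbf X}$ to be Gaussian. The columns of $\mathbf E$ are then i.i.d. circularly symmetric Gaussian vectors, with covariance at most
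$$(1+o(1))\,\mathbf K^{-1/2}(\mathsf{SNR}^2\mathbf H^\dagger\mathbf H+\mathsf{SNR}\,\mathbf I)\mathbf K^{-1/2}=(1+o(1))\,\mathsf{SNR}\cdot\mathbf I .$$
Each of the $2d$ decoders therefore sees AWGN of variance at most $(1+o(1))\mathsf{SNR}/(2\mu')$, and property 3 applies. None of these estimates depends on $\mathbf H$. ∎

### D. Bounding the Effective SNR

**Lemma 2.** *Let $\mathbf F$ be invertible.*

*(a) $r(\mathbf F\Lambda)\ge r(\Lambda)/\|\mathbf F^{-1}\|$. In particular, $r$ is unitarily invariant and $r(\mathbf F\Lambda)$ is continuous in $\mathbf F$.*

*(b) If $\Lambda'\subset\Lambda$ are lattices, then $r(\Lambda')\ge r(\Lambda)$.*

*(c) If $\mathbf F$ is block triangular for some ordering of its blocks, then*
$$r\big(\mathbf F(\Lambda_1\times\cdots\times\Lambda_k)\big)\ge\min_a r(\mathbf F_{aa}\Lambda_a).$$

*Proof.* (a) Gram–Schmidt norms are distances, and $\mathbf F$ shrinks distances by a factor of at most $\|\mathbf F^{-1}\|$.

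(b) Let $\mathbf B$ be a basis of $\Lambda$. By the Hermite normal form, $\Lambda'$ has a basis $\mathbf B\mathbf T$ with $\mathbf T$ upper triangular over $\mathbb Z[i]$. The $j$th Gram–Schmidt norm is multiplied by $|T_{jj}|\ge1$.

(c) Order the blocks so that $\mathbf F$ is block upper triangular, and concatenate bases of the $\Lambda_a$. The Gram–Schmidt norms of a block upper triangular matrix are those of its diagonal blocks. ∎

## III. An Algebraic Precoder for Well-Conditioned Channels

Assume $M\ge2$. We measure conditioning by
$$\phi(\mathbf G)=\|\mathbf G\|_F\,\|\mathbf G^{-1}\|_F .$$
For $\mathbf G\in\mathbb G$ we have $\|\mathbf G^{\pm1}\|\le\phi(\mathbf G)$, so the sets $\{\phi\le\rho\}$ are compact. A *unitriangular* matrix is an upper triangular matrix with ones on the diagonal.

**Theorem 1** ([10, Theorem 1]; see also [11])**.** *Let $\mathbf G_1,\dots,\mathbf G_K\in\mathbb G$ and $T_0>M^{K-1}$. There are matrices $\mathbf Q_1,\dots,\mathbf Q_K,\mathbf V$ of size $MT_0\times M(T_0-M^{K-1}+1)$, with orthonormal columns, such that every $\mathbf Q_j^\dagger(\mathbf I_{T_0}\otimes\mathbf G_j)\mathbf V$ is unitriangular.*

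Fix a division algebra $\mathcal D\subset\mathbb C^{M\times M}$ with center $\mathbb Q(i)$ and degree $M$. The algebras underlying perfect space-time codes provide one for every $M$ [16]. A $\mathbb Q(i)$-basis of $\mathcal D$ is a complex basis of $\mathbb C^{M\times M}$, so $\mathcal D$ is dense in $\mathbb C^{M\times M}$.

When $M$ divides $T_0$, identify $\mathbb C^{MT_0}$ with the $M\times T_0$ matrices. Call a vector *algebraic* if all its $M\times M$ blocks lie in $\mathcal D$. Algebraic vectors are dense, and they form a $\mathbb Q(i)$-space of dimension $MT_0$ that is invariant under $\mathcal D$.

**Lemma 3.** *For every $\rho\ge M$ and $\delta>0$ there are $T_0$, an $MT_0\times MT_0$ matrix $\mathbf P_0$ with algebraic columns, and a weight matrix $\mathbf S_0$, such that $\|\mathbf P_0^{\pm1}\|\le2^\delta$, $\bar s(\mathbf S_0)\le\delta$, and the lattice $\Lambda_0=\mathbf P_0\mathbf S_0\mathbb Z[i]^{MT_0}$ satisfies*
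$$r(\mathbf G\Lambda_0)\ge2^{-\delta}\quad\text{for all }\mathbf G\in\mathbb G\text{ with }\phi(\mathbf G)\le\rho .$$

*Proof.* Choose $\mathbf G_1,\dots,\mathbf G_K$ in $\{\phi\le\rho\}$ such that every $\mathbf G$ in this set has $\|\mathbf G_j\mathbf G^{-1}\|\le2^{\delta/2}$ for some $j$. Apply Theorem 1, and complete $\mathbf V$ to a unitary matrix $\mathbf V'$ by appending fewer than $M^K$ columns. Give the appended columns weight $\lceil\rho\rceil$ and the others weight $1$. If $T_0$ is a large multiple of $M$, then $\bar s(\mathbf S_0)\le\delta$.

Since $\mathbf Q_j^\dagger$ is a contraction, the Gram–Schmidt norms of $\mathbf G_j\mathbf V$ are at least $1$. The remaining norms of $\mathbf G_j\mathbf V'$ are at least $1/\|\mathbf G_j^{-1}\|\ge1/\rho$. Hence all Gram–Schmidt norms of $\mathbf G_j\mathbf V'\mathbf S_0$ are at least $1$.

By Lemma 2(a), $\mathbf V'$ satisfies the claim with $2^{-\delta/2}$ in place of $2^{-\delta}$. Since $\|\mathbf G^{\pm1}\|\le\rho$, the same lemma gives the claim for any $\mathbf P_0$ with algebraic columns that is close enough to $\mathbf V'$. ∎

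Given such a lattice $\Lambda_0$, let
$$\mathcal O=\{\alpha\in\mathcal D:\alpha\Lambda_0\subset\Lambda_0\},$$
and let $\Gamma$ be the group of units of this ring. The ring $\mathcal O$ contains $\mathbb Z[i]$, is discrete, and contains a nonzero integer multiple of each element of $\mathcal D$. It is therefore a lattice in $\mathbb C^{M\times M}$. Every $\gamma\in\Gamma$ satisfies $\gamma\Lambda_0=\Lambda_0$, so $\Gamma\subset\mathbb G$.

The first part of the next lemma is a classical theorem of Hey (see [17]).

**Lemma 4.** *There is a compact set $\Omega\subset\mathbb G$ with $\mathbb G=\Omega\Gamma$. Consequently, there is a positive integer $s_*$ such that $r(s_*\mathbf G\Lambda_0)\ge1$ for all $\mathbf G\in\mathbb G$.*

*Proof.* The covolume of $\mathbf G\mathcal O$ does not depend on $\mathbf G$. By Minkowski's theorem, there is a nonzero $\alpha\in\mathcal O$ with $\|\mathbf G\alpha\|$ bounded independently of $\mathbf G$.

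The left ideal $\mathcal O\alpha$ has bounded index $|\det\alpha|^{2M}$. It is therefore one of finitely many ideals $\mathcal O\alpha_j$, and $\alpha_j=\gamma\alpha$ for some $\gamma\in\Gamma$. Then $\mathbf G=(\mathbf G\alpha\,\alpha_j^{-1})\gamma$, and the first factor is bounded. The second claim follows from $\gamma\Lambda_0=\Lambda_0$ and Lemma 2(a). ∎

Thus $\Lambda_0$ has a small loss on well-conditioned channels and a bounded loss on all channels. Increasing $\rho$ does not remove the latter loss, because it also changes $\Gamma$ and $\Omega$.

## IV. Coupling of Precoded Blocks

### A. Couplers

**Definition 2.** A *coupler* of length $k$ is a matrix $\mathbf W=\mathbf U\mathbf S$, where $\mathbf U$ is a $k\times k$ unitriangular matrix over $\mathcal D$ and $\mathbf S$ is a $k\times k$ weight matrix. It maps a lattice $\Lambda\subset\mathbb C^{MT}$ to the lattice
$$\mathbf W\Lambda=\Big\{\Big(\sum_bW_{ab}\lambda_b\Big)_{a=1}^k:\lambda_1,\dots,\lambda_k\in\Lambda\Big\}\subset\mathbb C^{MTk}.$$
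Viewing $\mathbf U$ as an $Mk\times Mk$ complex matrix, we define
$$\operatorname{cost}(\mathbf W)=\log\max\{\|\mathbf U\|,\|\mathbf U^{-1}\|\}+\bar s(\mathbf S).$$

If $\|\mathbf U-\mathbf I\|\le x\le1/2$, the first term is at most $2x$. We also use the notation $\mathbf W\Lambda$ when the entries of $\mathbf U$ are arbitrary $M\times M$ matrices.

The product $\mathbf W*\mathbf W'$ has the entry $W_{ab}W'_{a'b'}$ in row $(a,a')$ and column $(b,b')$, with pairs ordered lexicographically. This product is associative, and $(\mathbf W*\mathbf W')\Lambda=\mathbf W(\mathbf W'\Lambda)$. The next lemma says that the receiver can ignore either factor.

**Lemma 5.** *The product of two couplers is a coupler, and its cost is at most the sum of their costs. For all $\mathbf G\in\mathbb G$ and all $\Lambda$,*
$$r\big(\mathbf G(\mathbf W*\mathbf W')\Lambda\big)\ge\max\{r(\mathbf G\mathbf W\Lambda),\,r(\mathbf G\mathbf W'\Lambda)\}.$$
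*In particular, $r(\mathbf G\mathbf W\Lambda)\ge r(\mathbf G\Lambda)$.*

*Proof.* The unitriangular part of the product is $(\mathbf U*\mathbf I)(\mathbf I*\mathbf U')$, and its weights are $s_bs'_{b'}$. This gives the cost bound.

Grouped by the first index, the product is block triangular with diagonal blocks $s_a\mathbf W'$. Grouped by the second index, it is block triangular with diagonal blocks $s'_{a'}\mathbf W$. Apply Lemma 2(c) to each grouping. For the last claim, take $\mathbf W'$ to be the identity of length one. ∎

### B. Reducing the Condition Number

The worse the conditioning of a channel, the smaller the coupling needed to improve it. Let $\beta=(1-1/(1024M^3))^{-1}$.

**Lemma 6.** *There is a constant $c_M\ge1$, depending only on $M$, with the following property. For each integer $j$ with $\beta^j\ge16M$ there is a coupler $\mathbf W_j$ of cost at most $c_M\beta^{-j}$ such that, for every $\mathbf G\in\mathbb G$ with $\phi(\mathbf G)\le\beta^j$, some $\mathbf G'\in\mathbb G$ satisfies $\phi(\mathbf G')\le\beta^{j-1}$ and*
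$$r(\mathbf G\mathbf W_j\Lambda)\ge2^{-\beta^{-j}}\,r(\mathbf G'\Lambda)\quad\text{for every lattice }\Lambda .$$

*Proof.* See Appendix A. ∎

These costs are summable. Hence any bounded range of condition numbers can be handled at a cost that does not depend on the range.

### C. Merging Couplers With Common Columns

For the rest of this section, $\Lambda_0$, $\mathcal O$ and $\Gamma$ are as in Section III.

We will need to combine many couplers that share their first columns, while paying for each shared column only once. Write $\mathbf U^{[b]}$ for the leading $b\times b$ submatrix of $\mathbf U$. For a set $\mathcal F$ of $k\times k$ unitriangular matrices over $\mathcal D$, define
$$\mathcal T(\mathcal F)=\{\mathbf U^{[b]}:\mathbf U\in\mathcal F,\ 2\le b\le k\},\qquad w(\mathcal F)=\sum_{\mathbf V\in\mathcal T(\mathcal F)}\ \sum_{a<b(\mathbf V)}\|V_{a,b(\mathbf V)}\|,$$
where $b(\mathbf V)$ is the size of $\mathbf V$.

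**Lemma 7.** *Let $\mathcal F$ be finite with $w(\mathcal F)\le\delta\le1/2$, and let $\mathbf S$ be a $k\times k$ weight matrix. There is a coupler $\bar{\mathbf W}$ of cost at most $3\delta+\bar s(\mathbf S)$ such that*
$$r(\mathbf G\bar{\mathbf W}\Lambda_0)\ge\min\{1,\ r(\mathbf G\mathbf U\mathbf S\Lambda_0)\}\quad\text{for all }\mathbf G\in\mathbb G,\ \mathbf U\in\mathcal F .$$

*Proof.* See Appendix B. ∎

### D. The Action of Units on Couplers

A unit $\gamma$ preserves $\Lambda_0$, but it changes a coupled lattice:
$$\gamma\mathbf W\Lambda_0=(\gamma\mathbf W\gamma^{-1})\Lambda_0 ,$$
where the conjugation is entrywise. We study this change along sequences of units.

**Definition 3.** A sequence $(\gamma_\ell)$ in $\Gamma$ is *convergent* if it is eventually constant modulo $q\mathcal O$ for every positive integer $q$. A convergent sequence is *rational, with limit* $\gamma\in\Gamma$, if for every $\alpha\in\mathcal D$ and every $q$,
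$$\gamma_\ell\alpha\gamma_\ell^{-1}-\gamma\alpha\gamma^{-1}\in q\mathcal O\quad\text{for all large }\ell .$$
If there is no such $\gamma$, the sequence is *irrational*.

Since each $\mathcal O/q\mathcal O$ is finite, every sequence in $\Gamma$ has a convergent subsequence.

**Lemma 8.** *If $(\gamma_\ell)$ is rational with limit $\gamma$ and $\mathbf W$ is a coupler, then $\gamma_\ell\mathbf W\Lambda_0=\gamma\mathbf W\Lambda_0$ for all large $\ell$.*

*Proof.* Put $\mathbf B=\gamma\mathbf W\gamma^{-1}$ and $\mathbf B_\ell=\gamma_\ell\mathbf W\gamma_\ell^{-1}$. Choose $q$ so that $q\mathbf B^{-1}$ has entries in $\mathcal O$. For large $\ell$, the matrix $\mathbf B_\ell-\mathbf B$ is strictly upper triangular with entries in $q\mathcal O$. Then $\mathbf B^{-1}\mathbf B_\ell$ is unitriangular over $\mathcal O$, so it preserves $\Lambda_0^k$. ∎

Along an irrational sequence, arbitrarily small couplings can imitate a prescribed large one. This is the key step. Let $h=4M^4+1$.

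**Lemma 9.** *Let $\mathbf U^*\mathbf S^*$ be a coupler of length $k$ with $U^*_{ab}=0$ whenever $0<b-a<h$, and let $\delta>0$. There is a countable set $\mathcal F$ of $k\times k$ unitriangular matrices over $\mathcal D$, with $w(\mathcal F)\le\delta$, that has the following property. For every irrational sequence $(\gamma_\ell)$ and every $\eta>0$, there are $\mathbf U\in\mathcal F$ and a unitriangular $\mathbf U'$ with $\|\mathbf U'-\mathbf U^*\|<\eta$ such that*
$$\gamma_\ell\mathbf U\mathbf S^*\Lambda_0=\mathbf U'\mathbf S^*\Lambda_0\quad\text{for all large }\ell .$$

*Proof.* See Appendix C. ∎

## V. Main Result

We first bound the lattice parameter in (3) for all channels at once.

**Theorem 2.** *For every $M\ge2$ and $0<\delta\le1/2$ there are $T$, a matrix $\mathbf P\in\mathbb C^{MT\times MT}$ with singular values in $[2^{-12\delta},1]$, and a weight matrix $\mathbf S$ with $\bar s(\mathbf S)\le6\delta$, such that*
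$$r\big(\mathbf G\mathbf P\mathbf S\,\mathbb Z[i]^{MT}\big)>2^{-9\delta}\quad\text{for every }\mathbf G\in\mathbb G .$$

*Proof.* *Step 1: the first family.* Choose $j_0$ with $\beta^{j_0}\ge16M$ and $c_M\sum_{j>j_0}\beta^{-j}\le\delta$. Take $\Lambda_0$ from Lemma 3 with $\rho=\beta^{j_0}$. For $J>j_0$ let
$$\mathbf W^{(J)}=\mathbf W_J*\mathbf W_{J-1}*\cdots*\mathbf W_{j_0+1}.$$
This coupler has cost at most $\delta$. Applying Lemma 6 for $j=J,\dots,j_0+1$, and then Lemma 3, gives
$$r(\mathbf G\mathbf W^{(J)}\Lambda_0)\ge2^{-2\delta}\quad\text{whenever }\phi(\mathbf G)\le\beta^J. \tag{4}$$

*Step 2: the second family.* Take $\Omega$ from Lemma 4, and choose $J_0>j_0$ such that $\phi\le\beta^{J_0}$ on $\Omega$. Write
$$\mathbf W^{(J_0)}*\mathbf I_h=\mathbf U^*\mathbf S^* .$$
Then $\bar s(\mathbf S^*)\le\delta$, and $U^*_{ab}=0$ unless $h$ divides $b-a$. By (4) and Lemma 5,
$$r(\omega\mathbf U^*\mathbf S^*\Lambda_0)\ge2^{-2\delta}\quad\text{for all }\omega\in\Omega. \tag{5}$$
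Let $\mathcal F$ be the set given by Lemma 9 for this coupler, and put
$$\mathcal W=\{\mathbf W^{(J)}:J>j_0\}\cup\{\mathbf U\mathbf S^*:\mathbf U\in\mathcal F\}.$$

*Step 3: finitely many couplers suffice.* Say that $\mathbf W$ *serves* $\mathbf G$ if $r(\mathbf G\mathbf W\Lambda_0)>2^{-3\delta}$. We claim that there is a finite subset of $\mathcal W$ such that every $\mathbf G\in\mathbb G$ is served by one of its members.

Suppose not. Enumerate $\mathcal W$, and choose $\mathbf G_\ell$ that is served by none of its first $\ell$ members. Each member of $\mathcal W$ then serves only finitely many terms of this sequence. Write $\mathbf G_\ell=\omega_\ell\gamma_\ell$ with $\omega_\ell\in\Omega$ and $\gamma_\ell\in\Gamma$. After passing to a subsequence, $\omega_\ell\to\omega\in\Omega$ and $(\gamma_\ell)$ is convergent.

If $(\gamma_\ell)$ is rational with limit $\gamma$, choose $J>j_0$ with $\phi(\omega\gamma)\le\beta^J$. By Lemma 8, for large $\ell$,
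$$\mathbf G_\ell\mathbf W^{(J)}\Lambda_0=\omega_\ell\gamma\mathbf W^{(J)}\Lambda_0 .$$
By (4) and continuity, $\mathbf W^{(J)}$ serves $\mathbf G_\ell$ for all large $\ell$. This is a contradiction.

If $(\gamma_\ell)$ is irrational, use (5) and continuity to choose $\eta$ such that $r(\omega\mathbf U'\mathbf S^*\Lambda_0)>2^{-3\delta}$ whenever $\|\mathbf U'-\mathbf U^*\|<\eta$. Lemma 9 gives $\mathbf U\in\mathcal F$ and one such $\mathbf U'$ with
$$\mathbf G_\ell\mathbf U\mathbf S^*\Lambda_0=\omega_\ell\mathbf U'\mathbf S^*\Lambda_0$$
for all large $\ell$. By continuity, $\mathbf U\mathbf S^*$ serves $\mathbf G_\ell$ for all large $\ell$. This is again a contradiction, and the claim follows.

*Step 4: one coupler.* Take a finite subset as in Step 3 that contains members of both families. By Lemma 5, its members from the first family can all be replaced by the one with the largest $J$. By Lemma 7, its members from the second family can be replaced by a single coupler $\bar{\mathbf W}$ of cost at most $4\delta$. Hence
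$$\mathbf W^{(J)}*\bar{\mathbf W}=\mathbf U_1\mathbf S_1$$
serves every $\mathbf G\in\mathbb G$ and has cost at most $5\delta$.

Let $k_1$ be its length, and set
$$T=k_1T_0,\qquad \mathbf P=2^{-6\delta}\,\mathbf U_1(\mathbf I_{k_1}\otimes\mathbf P_0),\qquad \mathbf S=\mathbf S_1\otimes\mathbf S_0 ,$$
where each entry of $\mathbf U_1$ acts on $\mathbb C^{MT_0}$. The bounds on $\mathbf P$ and $\mathbf S$ follow from the cost bound and Lemma 3. Finally, $\mathbf P\mathbf S\mathbb Z[i]^{MT}=2^{-6\delta}\mathbf U_1\mathbf S_1\Lambda_0$, which gives the bound on $r$. ∎

The coding theorem now follows.

**Theorem 3.** *For every $M$ and $0<\epsilon<1$ there are an integer $T$, a precoder $\mathbf P\in\mathbb C^{MT\times MT}$ with singular values in $[1-\epsilon,1]$, and a weight matrix $\mathbf S$ in which a fraction of at most $\epsilon$ of the weights differ from $1$, such that the following holds.*

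*For every $\mathsf{SNR}>0$ and every $R>0$, precoded successive integer-forcing with $(\mathbf P,\mathbf S)$ achieves rate $R$. Its error probability tends to zero uniformly over all channel matrices, with any number of receive antennas, that satisfy*
$$C_{\rm WI}\ge R+\epsilon .$$

*Proof.* Let $\delta=\epsilon/(42M)$. For $M\ge2$ take $(\mathbf P,\mathbf S)$ from Theorem 2. For $M=1$, the choice $T=\mathbf P=\mathbf S=1$ satisfies the same bounds. Every weight other than $1$ has logarithm at least $1$, so the fraction of such weights is at most $6\delta\le\epsilon$. Also, $2^{-12\delta}\ge1-\epsilon$.

Set $\log\mu=R/M+12\delta$. By Lemma 1, the limiting rate is at least $R$. If $C_{\rm WI}\ge R+\epsilon$, then (3) gives
$$\log\mathsf{SNR}_{\rm eff}>\frac{R+\epsilon}M-18\delta=\log\mu+12\delta .$$
Apply Lemma 1 with $\mu'=2^{12\delta}\mu$. ∎

**Corollary 1.** *The pair $(\mathbf P,\mathbf S)$ of Theorem 3 has the following further properties.*

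*(a) For any set $\mathbb H$ of channel matrices, followed by a suitable spatial filter, it achieves every rate below*
$$\sup_{\boldsymbol\Sigma\succeq0,\ \operatorname{tr}\boldsymbol\Sigma\le M\mathsf{SNR}}\ \inf_{\mathbf H\in\mathbb H}\log\det(\mathbf I+\mathbf H\boldsymbol\Sigma\mathbf H^\dagger)-\epsilon .$$

*(b) Under any slow-fading distribution and at any SNR, its limiting error probability at rate $R$ is at most $\Pr(C_{\rm WI}<R+\epsilon)$.*

*Proof.* For (a), multiply each transmitted vector by $(\boldsymbol\Sigma/\mathsf{SNR})^{1/2}$ and absorb this factor into the channel. By (1), the power constraint holds. Part (b) follows from the uniform convergence in Theorem 3. ∎

**Remark 1.** Theorem 2 fails for $\delta=0$, even with a non-strict inequality. Suppose that $\Lambda$ has covolume one and $r(\mathbf G\Lambda)\ge1$ for all $\mathbf G\in\mathbb G$. The Gram–Schmidt norms of a basis have product one, so by discreteness every $\mathbf G\Lambda$ contains a vector of length exactly one. Take $\mathbf G_t=\operatorname{diag}(e^{(M-1)t},e^{-t},\dots,e^{-t})$. For each nonzero $\lambda\in\Lambda$, the function $\|\mathbf G_t\lambda\|^2$ is strictly convex in $t$, so it equals one at most twice. Countably many $\lambda$ cannot account for all real $t$.

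The same precoder also removes the constant gap from the uncoded bound of [1, Proposition 1]. Fix an integer $q\ge2$, and take $n=1$ and $\Lambda_f=\Delta\mathbb Z$ with $\Delta^2=6\,\mathsf{SNR}/q^2$. Let $\Lambda_{c,j}=\lfloor q/s_j\rfloor\Lambda_f$, and set row $j$ to zero if $s_j>q$.

**Proposition 1.** *Let $R$ be the rate of this uncoded scheme, with $(\mathbf P,\mathbf S)$ as in the proof of Theorem 3. For every channel, its error probability is at most*
$$4MT\exp\Big\{-\tfrac32\,2^{(C_{\rm WI}-R-\epsilon)/M}\Big\}.$$

*Proof.* Since $\max\{1,\lfloor q/s_j\rfloor\}\ge q/s_j^2$, we have $R\ge2M\log q-24M\delta$. The receiver can choose $\mathbf A$ so that $|R_{jj}|^2\ge2^{C_{\rm WI}/M-18\delta}$ for all $j$.

The noise in each of the $2MT$ real decisions is a sum of independent centered Gaussian and uniform variables, with total variance $\sigma^2\le\mathsf{SNR}/(2|R_{jj}|^2)$. By [1, Lemma 4], such a sum exceeds $\Delta/2$ in absolute value with probability at most
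$$2\exp\{-\Delta^2/(8\sigma^2)\}\le2\exp\{-\tfrac32|R_{jj}|^2/q^2\}.$$
A union bound and $42M\delta=\epsilon$ complete the proof. ∎

## VI. Application: Rateless Coding for MIMO Channels

A rateless transmitter sends up to $L$ blocks, and the receiver decodes once it has heard enough of them. Layered constructions for scalar channels are given in [18]. A MIMO construction with a constant gap is given in [1], by viewing the $L$ blocks as one channel with $LM$ transmit antennas. The same reduction now gives an arbitrarily small gap.

**Corollary 2.** *For every $M$, $L$ and $0<\epsilon<1$ there is one pair $(\mathbf P,\mathbf S)$ with the following property. At every SNR and for every $R>0$, a message of $nT(R-o(1))$ bits can be encoded into $L$ blocks of $nT$ channel uses each. If block $b$ passes through the channel $\mathbf H_b$, then successive integer-forcing recovers the message reliably from any set $B$ of blocks satisfying*
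$$\sum_{b\in B}C_{\rm WI}(\mathbf H_b)\ge R+\epsilon .$$

*Proof.* Apply Theorem 3 with $LM$ transmit antennas, and send the signals of the $b$th group of $M$ antennas in block $b$. By (1), each block meets the power constraint. The receiver sees a block diagonal channel, with blocks $\mathbf H_b$ for $b\in B$ and zero otherwise. Its white-input mutual information is the stated sum. ∎

For a constant channel, the prefix made of $b$ blocks thus operates within $\epsilon/b$ bits of $C_{\rm WI}$. The number of streams does not depend on the rate.

## VII. Discussion and Summary

The constant gap in [1] is not a necessary price for separating equalization from decoding. A finite linear precoder, chosen from $M$ and $\epsilon$ alone, allows a scalar lattice decoder to operate within $\epsilon$ bits of the white-input mutual information of every channel at every SNR.

The result is an existence theorem. The compactness argument in Theorem 2 gives no estimate of $T$, and the precoders it produces should be expected to be very large. We have also not bounded the complexity of finding $\mathbf A$, although this is done once per channel and does not depend on the code length $n$. The smallest possible $T$ for given $M$ and $\epsilon$ remains to be determined. It also remains open whether the same conclusion holds with an exactly unitary precoder and equal rates on all streams.

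## Appendix A: Proof of Lemma 6

Choose a finite set $\mathcal E$ of orthonormal pairs $(\mathbf u,\mathbf v)$ in $\mathbb C^M$ such that every orthonormal pair is within distance $1/2$, in each component, of a member of $\mathcal E$. Let $x=\beta^{-j}\le1/(16M)$, $k=\lceil1/x\rceil$ and $\mathbf S=\operatorname{diag}(2,1,\dots,1)$.

For $\mathbf X\in\mathbb C^{M\times M}$, let $\mathbf U_{\mathbf X}$ be the $k\times k$ block unitriangular matrix with $\mathbf X$ in the positions $(a,a+1)$ and zeros elsewhere above the diagonal.

*Construction.* For each $(\mathbf u,\mathbf v)\in\mathcal E$, put $\mathbf X=x\mathbf u\mathbf v^\dagger$. Choose $\tilde{\mathbf X}\in\mathcal D$ so close to $\mathbf X$ that $\|\tilde{\mathbf X}\|\le2x$ and
$$\|\mathbf G\mathbf U_{\mathbf X}\mathbf U_{\tilde{\mathbf X}}^{-1}\mathbf G^{-1}\|\le2^x\quad\text{whenever }\phi(\mathbf G)\le\beta^j .$$
The coupler $\mathbf U_{\tilde{\mathbf X}}\mathbf S$ has cost at most $4x+1/k\le5x$. Let $\mathbf W_j$ be the product of these couplers over $\mathcal E$, and let $c_M=5|\mathcal E|$.

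By Lemmas 5 and 2(a), for every pair in $\mathcal E$ and every $\mathbf G$ with $\phi(\mathbf G)\le\beta^j$,
$$r(\mathbf G\mathbf W_j\Lambda)\ge2^{-x}\,r(\mathbf G\mathbf U_{\mathbf X}\mathbf S\Lambda). \tag{6}$$
If $\phi(\mathbf G)\le\beta^{j-1}$, Lemma 5 allows us to take $\mathbf G'=\mathbf G$. Assume from now on that $\beta^{j-1}<\phi(\mathbf G)\le\beta^j$.

*Choice of the pair.* Take orthonormal right singular vectors of $\mathbf G$ for its largest and smallest singular values, and let $(\mathbf u,\mathbf v)\in\mathcal E$ be within $1/2$ of them. Then
$$\kappa_1:=\|\mathbf G\mathbf u\|\ge\frac{\|\mathbf G\|_F}{2\sqrt M},\qquad \kappa_2:=\|\mathbf G^{-\dagger}\mathbf v\|\ge\frac{\|\mathbf G^{-1}\|_F}{2\sqrt M}. \tag{7}$$
The vectors $\mathbf p=\mathbf G\mathbf u/\kappa_1$ and $\mathbf q=\mathbf G^{-\dagger}\mathbf v/\kappa_2$ are orthonormal. We have $\mathbf G\mathbf U_{\mathbf X}=\mathbf U_{\mathbf Y}\mathbf G$, where
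$$\mathbf Y=\mathbf G\mathbf X\mathbf G^{-1}=\tau\mathbf p\mathbf q^\dagger,\qquad \tau=x\kappa_1\kappa_2\in[1/(8M),\,1].$$

*Reversing the order.* For each $a<k$, pair the $\mathbf p$-coordinate of block $a$ with the $\mathbf q$-coordinate of block $a+1$. These pairs are disjoint. The matrix $\mathbf U_{\mathbf Y}$ acts on each pair as a shear and fixes all other coordinates. With $\theta=\sqrt{1+\tau^2}$,
$$\frac1\theta\begin{pmatrix}1&-\tau\\ \tau&1\end{pmatrix}\begin{pmatrix}1&\tau\\0&1\end{pmatrix}=\begin{pmatrix}1/\theta&0\\ \tau/\theta&\theta\end{pmatrix}.$$
Hence a unitary matrix applied on the left makes $\mathbf U_{\mathbf Y}$ block lower triangular.

Let $\mathbf F$ be the $M\times M$ matrix that multiplies $\mathbf p$ by $1/\theta$, multiplies $\mathbf q$ by $\theta$, and fixes their orthogonal complement. The interior diagonal blocks of the lower triangular matrix equal $\mathbf F$. The last block lacks the factor $1/\theta$, which can only increase lengths. The first block lacks the factor $\theta\le\sqrt2$, and its weight $2$ compensates for this. Lemma 2 therefore gives
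$$r(\mathbf G\mathbf U_{\mathbf X}\mathbf S\Lambda)\ge r(\mathbf G'\Lambda),\qquad\text{where }\mathbf G'=\mathbf F\mathbf G\in\mathbb G. \tag{8}$$

*The condition number decreases.* We have $\|\mathbf G^\dagger\mathbf q\|=1/\kappa_2$ and $\|\mathbf G^\dagger\mathbf p\|\ge|\mathbf u^\dagger\mathbf G^\dagger\mathbf p|=\kappa_1$. Thus
$$\|\mathbf G'\|_F^2=\|\mathbf G\|_F^2+\tau^2\|\mathbf G^\dagger\mathbf q\|^2-\frac{\tau^2}{1+\tau^2}\|\mathbf G^\dagger\mathbf p\|^2\le\|\mathbf G\|_F^2-\kappa_1^2\Big(\frac{\tau^2}2-x^2\Big).$$
In the same way, $\|\mathbf G^{-1}\mathbf p\|=1/\kappa_1$ and $\|\mathbf G^{-1}\mathbf q\|\ge\kappa_2$ give
$$\|\mathbf G'^{-1}\|_F^2\le\|\mathbf G^{-1}\|_F^2-\kappa_2^2\Big(\frac{\tau^2}2-x^2\Big).$$
Now $\tau^2/2-x^2\ge1/(256M^2)$. By (7), both squared norms are multiplied by at most $1-1/(1024M^3)=1/\beta$. Hence $\phi(\mathbf G')\le\beta^{j-1}$, and (6) and (8) complete the proof. ∎

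## Appendix B: Proof of Lemma 7

Let $\mathcal T=\mathcal T(\mathcal F)$. For $\mathbf V\in\mathcal T$ of size $b$, let $\mathbf e(\mathbf V)\in\{0,1\}^{\mathcal T}$ be the indicator vector of $\{\mathbf V^{[2]},\dots,\mathbf V^{[b]}\}$. Set $\mathbf e(\mathbf V^{[1]})=\mathbf 0$.

*Construction.* The rows and columns of $\bar{\mathbf W}=\bar{\mathbf U}\bar{\mathbf S}$ are indexed by *slots* $(b,\mathbf z)$, where $1\le b\le k$ and $\mathbf z\in\{1,\dots,L\}^{\mathcal T}$. Slots are ordered by increasing $b$.

The matrix $\bar{\mathbf U}$ has unit diagonal. For each $\mathbf V\in\mathcal T$ of size $b$, each $a<b$ and each $\mathbf z\in\mathbb Z^{\mathcal T}$, it has the entry $V_{ab}$ in
$$\text{row }\big(a,\ \mathbf z+\mathbf e(\mathbf V^{[a]})\big),\qquad\text{column }\big(b,\ \mathbf z+\mathbf e(\mathbf V)\big), \tag{9}$$
whenever both slots exist. The difference $\mathbf e(\mathbf V)-\mathbf e(\mathbf V^{[a]})$ determines $\mathbf V$, so no position is assigned twice. All other entries are zero.

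For fixed $\mathbf V$ and $a$, the entries (9) occupy distinct rows and distinct columns. They therefore form a matrix of norm at most $\|V_{ab}\|$. It follows that $\|\bar{\mathbf U}-\mathbf I\|\le w(\mathcal F)\le\delta$.

Call $(b,\mathbf z)$ a *boundary slot* if some coordinate of $\mathbf z$ equals $1$ or $L$. Give it weight $s_*s_b$ in that case, with $s_*$ from Lemma 4, and weight $s_b$ otherwise. The fraction of boundary slots is at most $2|\mathcal T|/L$. For large $L$, the cost is therefore at most $3\delta+\bar s(\mathbf S)$.

*Decoding order.* Fix $\mathbf U\in\mathcal F$. Partition the slots into groups indexed by $\mathbf z\in\mathbb Z^{\mathcal T}$. Group $\mathbf z$ consists of those slots
$$\big(a,\ \mathbf z+\mathbf e(\mathbf U^{[a]})\big),\qquad a=1,\dots,k,$$
that exist. Define its *height* as the inner product $\mathbf z\cdot\mathbf e(\mathbf U)$.

The row in (9) belongs to group $\mathbf z+\mathbf e(\mathbf V^{[a]})-\mathbf e(\mathbf U^{[a]})$. The column belongs to group $\mathbf z+\mathbf e(\mathbf V)-\mathbf e(\mathbf U^{[b]})$. The height of the first group minus that of the second is
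$$\#\{c:a<c\le b,\ \mathbf V^{[c]}\ne\mathbf U^{[c]}\}.$$
This number is positive unless $\mathbf V=\mathbf U^{[b]}$, in which case the two groups coincide. Ordering the groups by decreasing height thus makes $\bar{\mathbf W}$ block upper triangular. By Lemma 2(c), it suffices to examine each group.

If a group has all $k$ members, its diagonal block is $\mathbf U\mathbf S$, possibly with some weights multiplied by $s_*$. By Lemma 2(b), it contributes at least $r(\mathbf G\mathbf U\mathbf S\Lambda_0)$.

Suppose instead that a member of the group is missing. The vectors of any two members differ by at most one in each coordinate, so all existing members are boundary slots. The diagonal block is then triangular, and its diagonal entries are positive integer multiples of $s_*$. By Lemmas 2(c) and 4, it contributes at least $1$. ∎

## Appendix C: Proof of Lemma 9

### A. The Set $\mathcal F$

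Let $x_1,x_2,\dots$ list the numbers $j/p!$ for $p=1,2,\dots$ and $1\le j\le p$. Their sum is finite.

There are countably many pairs $(\mathbf V,\boldsymbol\alpha)$ in which $\mathbf V$ is a unitriangular matrix over $\mathcal D$ of some size $b<k$ and $\boldsymbol\alpha\in\mathcal D^b$. We can therefore choose integers $m_0(\mathbf V,\boldsymbol\alpha)$ such that
$$\sum_{(\mathbf V,\boldsymbol\alpha)}\ \sum_{m\ge m_0(\mathbf V,\boldsymbol\alpha)}x_m\sum_a\|\alpha_a\|\le\delta .$$
Let $\mathcal F$ consist of all matrices obtained from the $1\times1$ identity by $k-1$ extensions of the form
$$\mathbf V\longmapsto\begin{pmatrix}\mathbf V&x_m\boldsymbol\alpha\\0&1\end{pmatrix},\qquad m\ge m_0(\mathbf V,\boldsymbol\alpha). \tag{10}$$
Then $\mathcal F$ is countable and $w(\mathcal F)\le\delta$.

Let $\hat{\mathbb Z}=\varprojlim\mathbb Z/q\mathbb Z$ and $\hat{\mathbb Q}=\hat{\mathbb Z}\otimes\mathbb Q$. For $y\in\hat{\mathbb Q}$, write $\{y\}$ for its class in $\hat{\mathbb Q}/\hat{\mathbb Z}=\mathbb Q/\mathbb Z\subset\mathbb R/\mathbb Z$. In the spirit of the characterizing sequences of [19], the numbers $x_m$ detect ordinary integers:
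$$y\in\hat{\mathbb Z}\ \text{ and }\ \{x_my\}\to0\quad\Longrightarrow\quad y\in\mathbb Z. \tag{11}$$

To prove this, let $y_p$ be an integer of least absolute value congruent to $y$ modulo $p!$. For large $p$, each of the numbers $jy_p/p!$ with $1\le j\le p$ is at distance less than $1/4$ from $\mathbb Z$. Induction on $j$ shows that each has absolute value less than $1/4$. Thus $|y_p|<(p-1)!/4$, which forces $y_p=y_{p-1}$. The sequence $y_p$ is eventually constant, and (11) follows.

Now fix an irrational sequence $(\gamma_\ell)$. Put $\hat{\mathcal O}=\mathcal O\otimes_{\mathbb Z}\hat{\mathbb Z}$ and $\hat{\mathcal D}=\mathcal D\otimes_{\mathbb Q}\hat{\mathbb Q}$. The sequence defines a unit $\hat\gamma$ of $\hat{\mathcal O}$. For $\alpha\in\mathcal D$, the class of $\hat\gamma\alpha\hat\gamma^{-1}$ in $\hat{\mathcal D}/q\hat{\mathcal O}=\mathcal D/q\mathcal O$ is the eventual value of $\gamma_\ell\alpha\gamma_\ell^{-1}$ modulo $q\mathcal O$.

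Dimensions are taken over $\mathbb Q$, and $\nu=\dim\mathcal D=2M^2$. Every $\mathbb Q$-subalgebra containing $1$ is a division algebra, so its dimension divides $\nu$. Orthogonality refers to the form $\langle\xi,y\rangle=\operatorname{Re}\operatorname{tr}(\xi y)$, which is nondegenerate and rational on $\mathcal D$.

### B. Directions in Which Small Couplings Are Magnified

**Lemma 10.** *The subalgebra $\mathcal R=\{\xi\in\mathcal D:\hat\gamma^{-1}\xi\hat\gamma\in\mathcal D\}$ has dimension at most $\nu/2$.*

*Proof.* It suffices to exclude $\mathcal R=\mathcal D$. In that case, write $\xi'=\hat\gamma^{-1}\xi\hat\gamma\in\mathcal D$, and consider the rational linear system
$$\xi y=y\xi'\quad\text{for all }\xi\in\mathcal D .$$
Let $\mathcal Y$ be its set of solutions in $\mathcal O$. Since $\hat{\mathbb Z}$ is torsion-free, hence flat over $\mathbb Z$, its solutions in $\hat{\mathcal O}$ form $\mathcal Y\otimes\hat{\mathbb Z}$. These include $\hat\gamma$, so $\mathcal Y\ne0$.

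If $y_1,y_2\in\mathcal Y$ are nonzero, then $y_1y_2^{-1}$ commutes with $\mathcal D$ and so lies in $\mathbb Q(i)$. Since $\mathbb Z[i]$ is a principal ideal domain, $\mathcal Y=\mathbb Z[i]\gamma$ for some $\gamma\in\mathcal O$. Hence $\hat\gamma=c\gamma$ with $c$ central in $\hat{\mathcal O}$.

It follows that $\gamma$ is invertible in $\hat{\mathcal O}$. The determinant of multiplication by $\gamma$ on the $\mathbb Z$-module $\mathcal O$ is then an integer that is invertible in $\hat{\mathbb Z}$, so it equals $\pm1$. Therefore $\gamma\in\Gamma$. Since $\gamma$ and $\hat\gamma$ induce the same conjugation, the sequence is rational, a contradiction. ∎

Call $\zeta\in\mathcal D$ *reachable* if the following holds. For all real numbers $t_1,\dots,t_b$, every positive integer $q$ and every $\eta>0$, there are $\boldsymbol\alpha\in\mathcal D^b$ and infinitely many $m$ such that, for each $a$, the class of $\hat\gamma x_m\alpha_a\hat\gamma^{-1}$ in $\mathcal D/q\mathcal O$ has a representative within $\eta$ of $t_a\zeta$.

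**Lemma 11.** *The reachable elements, together with $1$, generate $\mathcal D$ as a $\mathbb Q$-algebra.*

*Proof.* Consider the compact metrizable abelian group
$$\mathbb S=\varprojlim_q\ \mathbb C^{M\times M}/q\mathcal O .$$
Both $\mathbb C^{M\times M}$ and $\hat{\mathcal D}$ map naturally into $\mathbb S$. The characters of $\mathbb S$ are indexed by $\xi\in\mathcal D$. The character $\chi_\xi$ takes the value $\langle\xi,y\rangle\bmod1$ on $y\in\mathbb C^{M\times M}$, and the value $\{\langle\xi,y\rangle\}$ on $y\in\hat{\mathcal D}$. Because the character group is a $\mathbb Q$-vector space, so is $\mathbb S$, and multiplication by each rational number is continuous.

Let $\alpha\in\mathcal D$, and let $\theta\in\mathbb S$ be a subsequential limit of $x_m\hat\gamma\alpha\hat\gamma^{-1}$. The characters that vanish on $\mathbb Q\theta$ form a subspace $\mathcal A_\theta\subset\mathcal D$.

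Every $\zeta\in\mathcal D$ orthogonal to $\mathcal A_\theta$ is reachable. Indeed, all characters in $\mathcal A_\theta$ vanish on $t_a\zeta$. By Pontryagin duality, $t_a\zeta$ lies in the closure of $\mathbb Q\theta$. Choose rationals $c_a$ such that $c_a\theta$ is within $\eta/2$ of $t_a\zeta$ in $\mathbb C^{M\times M}/q\mathcal O$. Put $\alpha_a=c_a\alpha$, and let $m$ run through a tail of the subsequence that defines $\theta$.

Now suppose that $\xi\in\mathcal D$ is orthogonal to all reachable elements. Then $\xi\in\mathcal A_\theta$ for all $\alpha$ and $\theta$ as above. By compactness of $\mathbb S$, for every $\alpha$ and every positive integer $e$,
$$\big\{x_m\,e\langle\hat\gamma^{-1}\xi\hat\gamma,\alpha\rangle\big\}=\chi_{e\xi}(x_m\hat\gamma\alpha\hat\gamma^{-1})\to0 .$$
Choose $e$ so that $e\langle\hat\gamma^{-1}\xi\hat\gamma,\alpha\rangle\in\hat{\mathbb Z}$. Then (11) shows that $\langle\hat\gamma^{-1}\xi\hat\gamma,\alpha\rangle$ is rational. This holds for every $\alpha$, so $\xi\in\mathcal R$.

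The span of the reachable elements therefore contains $\mathcal R^\perp$. This space has dimension at least $\nu/2$ by Lemma 10. It does not contain $1$, because $1\in\mathcal R$ and $\langle1,1\rangle\ne0$. The generated algebra thus has dimension greater than $\nu/2$, and so it equals $\mathcal D$. ∎

Choose $\nu$ nonzero reachable elements, with repetitions allowed, whose span contains all reachable elements. List them periodically as $\zeta_2,\zeta_3,\dots,\zeta_k$. For $a<b$ let
$$\mathcal D_{ab}=\operatorname{span}_{\mathbb Q}\{\zeta_{a_1}\cdots\zeta_{a_j}\zeta_b:\ j\ge0,\ a<a_1<\cdots<a_j<b\}.$$

The span of the words of length at most $j$ in the chosen elements grows strictly with $j$ until it is the whole generated algebra. By Lemma 11, words of length at most $\nu$ span $\mathcal D$. Each such word is a subsequence of any $\nu^2$ consecutive terms of the list. Since $\zeta_b$ is invertible and $h=\nu^2+1$,
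$$\mathcal D_{ab}=\mathcal D\quad\text{whenever }b-a\ge h. \tag{12}$$

### C. Approximating the Target

Let $q_0=\det\mathbf S^*$. Let $\mathcal N$ be the group of unitriangular matrices, of the size dictated by context, whose entries above the diagonal lie in $q_0\mathcal O$. Its members of size $k$ preserve the lattice $\mathbf S^*\Lambda_0$.

For real numbers $t=(t_{ab})_{a<b}$, let $\mathbf U(t)$ be the unitriangular matrix with entries $t_{ab}\zeta_b$ above the diagonal.

**Lemma 12.** *For every $\eta>0$ there are $t$ and $\mathbf N\in\mathcal N$ with $\|\mathbf U(t)\mathbf N-\mathbf U^*\|<\eta$.*

*Proof.* We choose the columns of $t$ and $\mathbf N$ in order, keeping the entries of $t$ algebraically independent over $\mathbb Q$. Suppose the first $b-1$ columns have been chosen, and let $\mathbf V=\mathbf U(t)^{[b-1]}$. The part of column $b$ of $\mathbf U(t)\mathbf N$ above the diagonal is
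$$\mathbf V\big(\mathbf n+\mathbf V^{-1}\mathbf t\,\zeta_b\big), \tag{13}$$
where $\mathbf n\in(q_0\mathcal O)^{b-1}$ and $\mathbf t\in\mathbb R^{b-1}$ are still free.

By Kronecker's theorem, the closure of the set of possible vectors in parentheses contains the smallest rational subspace that contains $\mathbf V^{-1}\mathbb R^{b-1}\zeta_b$. To identify this subspace, let a rational functional $\mathbf y\mapsto\sum_a\langle\xi_a,y_a\rangle$ vanish on $\mathbf V^{-1}\mathbb R^{b-1}\zeta_b$. Expanding $\mathbf V^{-1}$ as a finite geometric series gives, for each $c<b$,
$$\sum_{j\ge0}\ \sum_{a_0<\cdots<a_j=c}(-1)^j\,t_{a_0a_1}\cdots t_{a_{j-1}a_j}\,\langle\xi_{a_0},\zeta_{a_1}\cdots\zeta_{a_j}\zeta_b\rangle=0 .$$
The monomials in this sum are distinct, and their coefficients are rational. By algebraic independence all coefficients vanish, so $\xi_a\perp\mathcal D_{ab}$ for every $a$. The rational subspace therefore contains
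$$\mathcal V=\prod_{a<b}\operatorname{span}_{\mathbb R}\mathcal D_{ab}.$$

Since $\zeta_c\mathcal D_{cb}\subset\mathcal D_{ab}$ for $a<c<b$, we have $\mathbf V\mathcal V=\mathcal V$. Hence (13) can approximate every vector of $\mathcal V$. By (12) and the assumption on $\mathbf U^*$, the part of column $b$ of $\mathbf U^*$ above the diagonal lies in $\mathcal V$.

Choose $\mathbf n$ and $\mathbf t$ that approximate this column to within $\eta/k$. For fixed $\mathbf n$ this is an open condition on $\mathbf t$, so $\mathbf t$ can be chosen to preserve algebraic independence. ∎

### D. Completion of the Proof

Fix $t$ and $\mathbf N$ as in Lemma 12, and let $\eta'>0$. We construct, column by column, a matrix $\mathbf U\in\mathcal F$ and a unitriangular matrix $\tilde{\mathbf U}$ over $\mathcal D$. Each entry of $\tilde{\mathbf U}$ will be within $\eta'$ of the corresponding entry of $\mathbf U(t)$, and we will have
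$$\gamma_\ell\mathbf U\gamma_\ell^{-1}\in\tilde{\mathbf U}\mathcal N\quad\text{for all large }\ell. \tag{14}$$

Suppose the leading submatrices $\mathbf V$ and $\tilde{\mathbf V}$ of size $b-1$ have been built, with $\gamma_\ell\mathbf V\gamma_\ell^{-1}=\tilde{\mathbf V}\mathbf N_\ell$ and $\mathbf N_\ell\in\mathcal N$ for large $\ell$. Choose $q$ so that $q\tilde{\mathbf V}^{-1}$ has entries in $q_0\mathcal O$.

Since $\zeta_b$ is reachable, there are $\boldsymbol\alpha,\tilde{\boldsymbol\alpha}\in\mathcal D^{b-1}$ and $m\ge m_0(\mathbf V,\boldsymbol\alpha)$ such that $\|\tilde\alpha_a-t_{ab}\zeta_b\|\le\eta'$ for each $a$ and, for large $\ell$,
$$\gamma_\ell\,x_m\boldsymbol\alpha\,\gamma_\ell^{-1}=\tilde{\boldsymbol\alpha}+q\mathbf y_\ell\quad\text{with }\mathbf y_\ell\in\mathcal O^{b-1}.$$
Extend $\mathbf V$ as in (10). Then
$$\gamma_\ell\begin{pmatrix}\mathbf V&x_m\boldsymbol\alpha\\0&1\end{pmatrix}\gamma_\ell^{-1}=\begin{pmatrix}\tilde{\mathbf V}&\tilde{\boldsymbol\alpha}\\0&1\end{pmatrix}\begin{pmatrix}\mathbf N_\ell&q\tilde{\mathbf V}^{-1}\mathbf y_\ell\\0&1\end{pmatrix}.$$
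The last factor is in $\mathcal N$. This completes the induction and proves (14).

Put $\mathbf U'=\tilde{\mathbf U}\mathbf N$. Since $\mathbf N$ was fixed before $\eta'$, we have $\|\mathbf U'-\mathbf U^*\|<\eta$ when $\eta'$ is small enough. Both $\gamma_\ell$ and $\mathcal N$ preserve $\mathbf S^*\Lambda_0$. Hence, for all large $\ell$,
$$\gamma_\ell\mathbf U\mathbf S^*\Lambda_0=\tilde{\mathbf U}\mathbf S^*\Lambda_0=\mathbf U'\mathbf S^*\Lambda_0 .$$
This proves Lemma 9. ∎
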